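# A short proof of the invariance principle for the fragmentation of stable Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delete the edges of a conditioned stable Galton–Watson tree at independent uniform times. Berzunza Ojeda and Holmgren showed that the rescaled component sizes converge, in the Skorokhod topology, to the fragmentation defined by a stable excursion with linear drift. Their proof was completed by a separate paper on tightness, written with Janson. We give a short proof that needs no tightness argument. We show that the separation times of finitely many random vertices converge, ties included, and we build the Skorokhod time change from these times.

## 1. Introduction

### The theorem

Fix $\alpha\in(1,2]$. Let $X$ be the stable Lévy process without negative jumps such that $\mathbb E\exp(-\lambda X(s))=\exp(cs\lambda^\alpha)$, where $c=1$ if $\alpha<2$ and $c=1/2$ if $\alpha=2$. Let $\mu$ be an aperiodic offspring law with mean $1$ and $\mu(0)>0$. Assume that, for i.i.d. $Y_i$ with law $\mu$ and some $B_n\to\infty$,
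$$(Y_1+\dots+Y_n-n)/B_n\ \Rightarrow\ X(1).$$
The law of large numbers forces $B_n/n\to0$.

Let $\mathbb S$ be the space of non-increasing summable sequences of non-negative numbers, with the $\ell^1$ metric. Let $\mathbf t_n$ be a $\mu$-Galton–Watson tree conditioned to have $n$ vertices. Give its edges independent *clocks*, uniform on $[0,n/B_n]$. An edge *survives* at time $t$ if its clock exceeds $t$. Let $F_n(t)\in\mathbb S$ list the component sizes of the surviving forest, divided by $n$.

Let $e$ be the normalized excursion of $X$, and put
$$f^t(s)=e(s)-ts,\qquad I^t(s)=\inf_{[0,s]}f^t,\qquad 0\le s\le 1 .$$
Let $F^{(\alpha)}(t)\in\mathbb S$ list the lengths of the components of $(0,1)\setminus\operatorname{supp}(dI^t)$.

**Theorem** ([BH, Theorem 1]). *The process $F^{(\alpha)}$ has a càdlàg version $F$, and $F_n\Rightarrow F$ in $\mathbb D(\mathbb R_+,\mathbb S)$ with the Skorokhod $J_1$ topology.*

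The edge weight $w$ of [BH] corresponds to the clock $(1-w)n/B_n$. As a statement in $\mathbb D$ requires, both processes are taken right-continuous.

### Previous work

For Cayley trees, the scaling limit is due to Aldous, Evans and Pitman [EP, AP98]. Bertoin [Be00] found its description by a Brownian excursion with drift, and Miermont [Mi] introduced the Lévy analogue. Broutin and Marckert [BrM] linked the discrete fragmentation to the drifted excursion through Prim's order.

The simplest complete proof of the theorem that I know is that of Berzunza Ojeda and Holmgren [BH], together with their paper with Janson [BHJ]. After encoding the forest in Prim's order, it has three parts.

1. A two-parameter limit theorem for the encoding paths in $\mathbb D(\mathbb R_+,\mathbb D([0,1],\mathbb R))$. This has its own tightness proof, based on high moments.
2. The passage from paths to excursion lengths. This uses Bertoin's continuity lemma [Be01, Lemma 4], whose hypotheses are checked by adapting [Be01, Lemma 7].
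3. Tightness of $F_n$. The original argument relied on an incorrect lemma of [BrM]. The repair in [BHJ] controls the fragments by the sum of their squares, applies Aldous's stopping-time criterion for exponential clocks, and transfers the result to uniform clocks.

### What is new

The contribution is the proof, which dispenses with all three parts. Part 1 is replaced by one use of Kolmogorov's inequality at a fixed time. Part 2 is replaced by a deterministic sign test (Lemma 2) and a zero–one law (Lemma 1). Part 3 is replaced by an explicit piecewise linear time change, which gives an $\ell^1$ bound directly.

The idea is as follows. In Prim's order, fragments are intervals. A partition into intervals is determined, up to a small $\ell^1$ error, by how it splits a large finite sample. So it suffices to match the finitely many times at which the sample splits.

Several ingredients are borrowed. The Prim encoding comes from [BrM, BH], and we reprove it. Sampling vertices goes back to [AP98, AP00], separation times appear in the cut-tree of [BeM], and finite samples are used to approximate lamination processes in [BHT]. Inequality (5) below is an elementary relative of the observation in [BHJ] that fragmentation is fastest at time $0$.

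### Standard facts used

Besides textbook probability, we use two classical facts. Both are also inputs of [BH], and neither involves clocks, drift or fragmentation.

**(A) Conditioned random walk** [Du, Section 4]. If $c_1,\dots,c_n$ are the numbers of children of the vertices of $\mathbf t_n$ in depth-first order, then $B_n^{-1}\sum_{i\le\lfloor n\,\cdot\rfloor}(c_i-1)\Rightarrow e$ in $\mathbb D([0,1],\mathbb R)$.

**(B) Vervaat's construction** [Ch; Be96, Chapter VIII]. Let $b$ be the bridge of $X$ from $0$ to $0$ on $[0,1]$. On each $[0,u]$ with $u<1$, its law is absolutely continuous with respect to that of $X$. The excursion $e$ is obtained by shifting $b$ cyclically to the unique time of its infimum and subtracting that infimum. It has no negative jumps, $e\ge0$, $e(0)=0$, and $e(s-)>0$ for $0<s<1$.

Recall also that $g_n\to g$ in $\mathbb D(\mathbb R_+,\mathbb S)$ if there are increasing homeomorphisms $\lambda_n$ of $\mathbb R_+$ such that $\lambda_n\to\mathrm{id}$ uniformly and $g_n\circ\lambda_n\to g$ uniformly on compact sets [Bi, Section 16].

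## 2. The excursion

For $0<s<1$ define
$$\tau(s)=\sup_{0\le r<s}\frac{e(s-)-e(r)}{s-r}.$$
Thus $\tau(s)\le t$ if and only if $f^t(s-)\le f^t(r)$ for all $r<s$. Taking $r=0$ shows that $\tau>0$. Since $e$ has no negative jumps, $s\mapsto e(s-)$ is lower semicontinuous, and hence so is $\tau$.

The *fragments* at time $t$ are the components of the open set $\{\tau>t\}$. Let $F(t)$ be their ranked lengths. We check in Section 5 that $F$ is a càdlàg version of $F^{(\alpha)}$.

**Lemma 1.** *Almost surely, $\tau=\infty$ Lebesgue-almost everywhere. In particular, $\|F(t)\|_1=1$ for all $t$.*

*Proof.* By scaling, the events $\{X(1/k)>k^{-1/\alpha}\}$ all have the same positive probability. So infinitely many of them occur with positive probability, and hence almost surely by Blumenthal's zero–one law. As $\alpha>1$, this gives $\limsup_k kX(1/k)=\infty$. By time reversal, for each fixed $s\in(0,1)$,
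$$\limsup_{k\to\infty}\,k\big(X(s-)-X(s-1/k)\big)=\infty\quad\text{a.s.}$$
By absolute continuity the same holds for $b$. By Fubini's theorem, almost surely it holds for $b$ at almost every $s$. This last property is preserved by cyclic shifts, so it holds for $e$. ∎

For $0<x<y<1$, define the *separation time*
$$T(x,y)=\min_{[x,y]}\tau>0 .$$
The points $x$ and $y$ lie in a common fragment at time $t$ exactly when $T(x,y)>t$. For a bounded function $f$ on $[0,1]$, put
$$\Phi_{x,y}(f)=\inf_{[x,y]}f-\inf_{[0,x]}f .$$

**Lemma 2.** *Suppose that $\tau(x)=\infty$, and write $T=T(x,y)$. Then $T<\infty$, and*
$$\Phi_{x,y}(f^t)>0\ \text{ for }t<T,\qquad \Phi_{x,y}(f^t)<0\ \text{ for }t>T .$$

*Proof.* Suppose $\Phi_{x,y}(f^t)\le0$. Let $s$ minimize the lower semicontinuous function $u\mapsto f^t(u-)$ on $[x,y]$. There are no negative jumps, so
$$f^t(s-)\le\inf_{[x,y]}f^t\le\inf_{[0,x]}f^t.$$
Hence $T\le\tau(s)\le t$. This proves the first inequality. It also shows that $T<\infty$, because $\Phi_{x,y}(f^t)\le e(y)-t(y-x)$ is negative for large $t$.

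Now let $t>T$, and choose $s\in[x,y]$ with $\tau(s)=T$. Then $s>x$, so $\inf_{[x,y]}f^t\le f^t(s-)$. For every $r\le x$,
$$f^t(s-)-f^t(r)\le(T-t)(s-r)\le(T-t)(s-x).$$
Therefore $\Phi_{x,y}(f^t)\le (T-t)(s-x)<0$. ∎

## 3. The tree

List the vertices of $\mathbf t_n$ in *Prim's order* $v_1,\dots,v_n$. Here $v_1$ is the root. Once $v_1,\dots,v_k$ have been visited, call an edge *available* if it joins a visited vertex to an unvisited one. Then $v_{k+1}$ is reached by the available edge with the largest clock.

On visiting $v_k$, record its number of children $d_k$ and, from left to right, the clocks of the edges to these children. This produces two lists, $d=(d_1,\dots,d_n)$ and $\theta=(\theta_1,\dots,\theta_{n-1})$. Put
$$D_k=d_1+\dots+d_k,\qquad N^t(j)=\#\{i\le j:\theta_i\le t\},\qquad S^t_k=D_k-k-N^t(D_k).$$
Thus $S^t_k-S^t_{k-1}+1$ is the number of surviving edges from $v_k$ to its children at time $t$.

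**Lemma 3.**

(a) *The list $d$ has the law of $(c_1,\dots,c_n)$. The $\theta_i$ are i.i.d., uniform on $[0,n/B_n]$, and independent of $d$.*

(b) *Each component at time $t$ has the form $\{v_{k+1},\dots,v_l\}$. For such a component, $S^t_j\ge S^t_k$ for $k\le j<l$, and $S^t_l=S^t_k-1$.*

*Proof.* (a) After $k$ visits there are $D_k-k+1$ available edges. So $D_k\ge k$ for $k<n$, and $D_n=n-1$. These are also the conditions that characterize depth-first degree lists. Conversely, any such $d$, together with any list $\theta$ of distinct clocks, comes from exactly one plane tree with clocks: run the exploration, giving $v_k$ exactly $d_k$ children and the next $d_k$ clocks.

Condition on the unordered set of clocks. By this bijection, each possible pair $(d,\theta)$ has probability proportional to $\prod_k\mu(d_k)$. So $d$ has the law of the depth-first list, and $\theta$ is an independent uniform ordering of the set of clocks. This gives (a).

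(b) While a component is only partly visited, one of its edges is available, so the exploration takes a surviving edge. Hence it finishes each component before entering another. If the component is $\{v_{k+1},\dots,v_l\}$ and $k<j\le l$, the number of available surviving edges after visiting $v_j$ is $1+S^t_j-S^t_k$. This number is positive for $j<l$ and zero for $j=l$. ∎

Associate to $x\in[0,1)$ the vertex $v_{\lfloor nx\rfloor+1}$. The components at time $t$ then become intervals $[k/n,l/n)$, which we also call fragments. Their ranked lengths are $F_n(t)$.

For $0<x<y<1$, let $T_n(x,y)$ be the smallest clock on the path between the two associated vertices, with $\min\emptyset=\infty$. Put $f^t_n(s)=S^t_{\lfloor ns\rfloor}/B_n$. By Lemma 3(b), the running infimum of $f_n^t$ is constant on each fragment and drops from one fragment to the next. Therefore
$$T_n(x,y)\le t\iff\Phi_{x,y}(f^t_n)<0. \tag{1}$$

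## 4. Separation times of a sample

Let $e_n(s)=(D_{\lfloor ns\rfloor}-\lfloor ns\rfloor)/B_n$. By (A), Lemma 3(a) and Skorokhod's representation theorem, we may assume that $e_n\to e$ almost surely in $\mathbb D([0,1],\mathbb R)$. The trees and their clocks are then rebuilt from the lists $d$ and independent lists $\theta$. We shall prove that $F_n\to F$ in probability.

Let $U_1,U_2,\dots$ be i.i.d. uniform on $(0,1)$, independent of everything else. Almost surely they are distinct and dense, and each $U_i$ is a continuity point of $e$ with $\tau(U_i)=\infty$.

For a pair $p=\{i,j\}$ of distinct indices, let $x<y$ be the points $U_i,U_j$ in increasing order. Write $T_p=T(x,y)$ and $T^n_p=T_n(x,y)$. By Lemma 2, $0<T_p<\infty$.

**Lemma 4.** *For each pair $p$, $T^n_p\to T_p$ in probability.*

*Proof.* Fix $t\ge0$. For large $n$, $N^t(j)$ is a sum of $j$ independent Bernoulli variables with mean $tB_n/n$. Kolmogorov's inequality gives
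$$\mathbb P\Big(\max_{j<n}\Big|\frac{N^t(j)}{B_n}-\frac{tj}{n}\Big|>\varepsilon\Big)\le\frac{t}{\varepsilon^2B_n}\longrightarrow0 .$$
Also $D_{\lfloor ns\rfloor}/n=\lfloor ns\rfloor/n+(B_n/n)e_n(s)\to s$ uniformly in $s$, almost surely. Hence
$$\sup_{0\le s\le1}\big|f^t_n(s)-(e_n(s)-ts)\big|\to0\quad\text{in probability}. \tag{2}$$

The functions $s\mapsto e_n(s)-ts$ converge to $f^t$ in the Skorokhod topology. Since $x$ and $y$ are continuity points of $f^t$, their infima over $[0,x]$ and over $[x,y]$ converge too. With (2), this gives $\Phi_{x,y}(f^t_n)\to\Phi_{x,y}(f^t)$ in probability. By (1) and Lemma 2,
$$\mathbb P(T_p<t<T^n_p)+\mathbb P(T^n_p<t<T_p)\to0 . \tag{3}$$
If $T_p\le K$ and $|T^n_p-T_p|>\varepsilon$, then some multiple of $\varepsilon$ in $[0,K+\varepsilon]$ lies strictly between $T_p$ and $T^n_p$. Apply (3) to these finitely many values, and then let $K\to\infty$. ∎

For $J_1$ convergence we must also exclude that two distinct separation times merge in the limit.

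**Lemma 5.** *For any pairs $p$ and $q$, with probability tending to $1$,*
$$T^n_p<T^n_q\iff T_p<T_q. \tag{4}$$
*Moreover, $\mathbb P(T_q=t)=0$ for each fixed $t\ge0$.*

*Proof.* Given the tree and its clocks, the vertices associated to $U_1,U_2,\dots$ are i.i.d. uniform. So, conditionally on the tree and these vertices, the clocks are still i.i.d. uniform.

Under this conditioning, $T^n_p$ and $T^n_q$ are the smallest clocks on two fixed paths $P$ and $Q$. Either $Q$ is empty and $T^n_q=\infty$, or $T^n_q$ has a non-increasing density on $\mathbb R_+$. Consequently, if $R\in[0,\infty]$ is conditionally independent of $T^n_q$, then for every $\delta>0$,
$$\mathbb P(R<T^n_q\le R+\delta)\le\mathbb P(T^n_q\le\delta), \tag{5}$$
both conditionally and unconditionally. By Lemma 4, the upper limit of the right-hand side is at most $\mathbb P(T_q\le\delta)$. This tends to $0$ as $\delta\downarrow0$, because $T_q>0$.

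Take for $R$ the smallest clock on $P\setminus Q$. On the event $T^n_p<T^n_q$ we have $R=T^n_p$. Hence Lemma 4 and (5) give
$$\limsup_n\mathbb P(T^n_p<T^n_q,\ T_p\ge T_q)\le\limsup_n\mathbb P(T^n_p<T^n_q\le T^n_p+\delta)\le\mathbb P(T_q\le\delta).$$
Letting $\delta\downarrow0$ proves the forward implication in (4). The reverse implication is immediate from Lemma 4.

Finally, for $0<\delta<t$, take $R=t-\delta/2$. Then Lemma 4 and (5) give $\mathbb P(T_q=t)\le\mathbb P(T_q\le\delta)$, so $\mathbb P(T_q=t)=0$. The case $t=0$ holds because $T_q>0$. ∎

## 5. Proof of the theorem

**Approximation by a sample.** Fix $m\ge2$. A *cell* is a closed interval $[x,y]$ between two neighbouring points of $\{U_1,\dots,U_m\}$. Let $G^m(t)\in\mathbb S$ list the lengths of the components of the union of the cells with $T(x,y)>t$. Define $G^m_n(t)$ in the same way from $T_n$.

In both cases, the cells retained are those contained in a fragment. The cells contained in a given fragment form a single subinterval of it, possibly empty. Hence $G^m(t)\le F(t)$ and $G^m_n(t)\le F_n(t)$ coordinatewise. Since $F(t)$ and $F_n(t)$ have sum $1$,
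$$\begin{aligned}\|F(t)-G^m(t)\|_1&=1-\|G^m(t)\|_1=:\varepsilon_m(t),\\ \|F_n(t)-G^m_n(t)\|_1&=1-\|G^m_n(t)\|_1 .\end{aligned} \tag{6}$$

The set $\{\tau>t\}$ is open and has measure $1$, and each of its points lies in a retained cell for all large $m$. So $\varepsilon_m(t)\to0$. Since $\varepsilon_m(t)$ is non-decreasing in $t$, almost surely
$$\varepsilon_m\to0\quad\text{uniformly on compact sets}. \tag{7}$$

**Identification of the limit.** By (7), $F$ is a locally uniform limit of the right-continuous step functions $G^m$. So $F$ is a random element of $\mathbb D(\mathbb R_+,\mathbb S)$.

Fix $t$. By Lemma 5, almost surely no $T_p$ equals $t$. Lemma 2 then shows that, for all sample points $x<y$,
$$[x,y]\subset\{\tau>t\}\iff\Phi_{x,y}(f^t)\ge0\iff I^t\text{ is constant on }[x,y].$$
The sample is dense, so $\{\tau>t\}=(0,1)\setminus\operatorname{supp}(dI^t)$. Thus $F(t)=F^{(\alpha)}(t)$ almost surely.

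**The time change.** Let $E_{n,m}$ be the event that (4) holds and $|T^n_p-T_p|\le1/m$ for all pairs $p,q\subset\{1,\dots,m\}$. By Lemmas 4 and 5, $\mathbb P(E_{n,m})\to1$ for each fixed $m$.

On $E_{n,m}$, the assignment $0\mapsto0$, $T_p\mapsto T^n_p$ is well defined and strictly increasing. Interpolate it linearly, with slope $1$ after the last point. This gives a homeomorphism $\lambda$ of $\mathbb R_+$ such that $T^n_p>\lambda(t)$ if and only if $T_p>t$. Hence $G^m_n(\lambda(t))=G^m(t)$ for all $t$. By (6), on $E_{n,m}$,
$$|\lambda(t)-t|\le\frac1m\quad\text{and}\quad\|F_n(\lambda(t))-F(t)\|_1\le2\varepsilon_m(t)\qquad\text{for all }t\ge0. \tag{8}$$

Choose $m_n\to\infty$ so slowly that $\mathbb P(E_{n,m_n})\to1$. Every subsequence has a further subsequence along which, almost surely, $E_{n,m_n}$ holds eventually. Along it, (7) and (8) show that $F_n\to F$ almost surely in $\mathbb D(\mathbb R_+,\mathbb S)$. Therefore $F_n\to F$ in probability, and hence in distribution. ∎

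## 6. Complement: the stable tree

The theorem is now proved. The same separation times also give the second result of [BH], which identifies $F$ with the fragmentation of the stable tree. We follow the sampling argument of [AP00, BH].

This needs one more input [Du, Theorem 3.1]: the depth-first height process of $\mathbf t_n$, with time divided by $n$ and heights multiplied by $B_n/n$, converges in law for the uniform norm to a continuous function $H$. The stable tree $\mathcal T$ is the real tree coded by $H$, and its mass measure is the image of Lebesgue measure. Cut $\mathcal T$ by a Poisson process with intensity $dt\otimes\text{length}$. Let $F_{\mathcal T}(t)$ be the ranked masses of the components at time $t$.

**Corollary** ([BH, Proposition 1]). *$F_{\mathcal T}$ and $F$ have the same finite-dimensional distributions.*

*Proof.* Sample i.i.d. points from the mass measure of $\mathcal T$, and let $T'_{ij}$ be the time of the first cut between points $i$ and $j$. Let $h_{ij}$ be the height of their last common ancestor, so that $h_{ii}$ is the height of point $i$.

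Fix $m$. For a non-empty proper subset $A$ of $\{1,\dots,m\}$, consider the points of $\mathcal T$ whose descendants among the first $m$ sample points are exactly those indexed by $A$. They form a segment, possibly empty, of length
$$\ell_A=\Big(\min_{i,j\in A}h_{ij}-\max_{i\in A,\,j\notin A}h_{ij}\Big)_+ .$$
Given these lengths, the first cut times on the segments are independent exponential variables with rates $\ell_A$. The time $T'_{ij}$ is their minimum over the sets $A$ that contain exactly one of $i$ and $j$.

The same description holds for $m$ uniform vertices of $\mathbf t_n$, with segments of $\ell^n_A$ edges. Such a segment is uncut at time $t$ with probability $(1-tB_n/n)^{\ell^n_A}$. The height of a last common ancestor is the minimum of the height function between the two points, up to an error of at most $1$ in the discrete case. So $(B_n/n)\ell^n_A\Rightarrow\ell_A$ jointly in $A$, and therefore $(T^n_{ij})_{i<j\le m}\Rightarrow(T'_{ij})_{i<j\le m}$.

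By Lemma 4, the arrays $(T'_{ij})$ and $(T_{ij})$ have the same law. By the law of large numbers, $F(t)$ is almost surely the sequence of ranked block frequencies of the partition of $\mathbb N$ in which $i\ne j$ share a block when $T_{ij}>t$. The sequence $F_{\mathcal T}(t)$ is the same function of $(T'_{ij})$. ∎
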